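\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ds}{d_{\mathrm{stat}}}

\begin{document}

\title{Hyperfiniteness and local search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether a sequence of bounded degree graphs can be cut cheaply into small
pieces depends only on its local limit. This theorem of Schramm was proved for
graphings by Elek and by Lov\'asz. We give a short deterministic proof. An
explicit recursion on edge weights produces a local parameter that lies between
the cost of the best cut and, up to an arbitrarily small error, twice this cost.
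The same recursion yields Elek's theorems on equipartitions and strong
equivalence, and the Newman--Sohler theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Graphs, graphings and local parameters}
We begin with the definitions. All graphs are simple and have degrees at most
a fixed integer $d\geq 1$. A {\it graphing} $\cG=(X,E,\mu)$ is a Borel graph on
a standard Borel probability space such that $\mu$ is preserved by every Borel
bijection that sends each point to itself or to a neighbour. A finite graph is
regarded as a graphing with the uniform measure. The {\it edge measure} $\mu_E$
is given by
$$\int z\,d\mu_E=\frac12\int_X\sum_{e\ni x}z(e)\,d\mu(x)\,.$$
Thus $\mu_E(E)\leq d/2$, and in a finite graph $\mu_E(Z)=|Z|/|X|$.

Let $U^r_d$ be the finite set of isomorphism types of rooted $r$-balls. For
$\alpha\in U^r_d$, write $p(\cG,\alpha)$ for the measure of the set of points
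$x$ whose ball $B_r(x)$ has type $\alpha$. A sequence of finite graphs $G_n$
{\it converges} to $\cG$ if $p(G_n,\alpha)\to p(\cG,\alpha)$ for all $r$ and
$\alpha$. Listing the types of all radii as $\alpha_1,\alpha_2,\dots$, we put
$$\ds(\cG,\cH)=\sum_i2^{-i}|p(\cG,\alpha_i)-p(\cH,\alpha_i)|\,.$$
A {\it local parameter} is a function of the form
$\cG\mapsto\sum_{\alpha\in U^r_d}a_\alpha\,p(\cG,\alpha)$, where $r$ and the real
numbers $a_\alpha$ do not depend on $\cG$. Such a function is uniformly
continuous with respect to $\ds$.

\subsection{Hyperfiniteness}
A {\it $K$-cut} of $\cG$ is a Borel set $Z\subseteq E$ such that every component
of $\cG\setminus Z$ has at most $K$ vertices. Let
$$s_K(\cG)=\inf\{\mu_E(Z)\mid Z\text{ is a $K$-cut of }\cG\}\,.$$
\begin{itemize}
\item A graphing $\cG$ is {\it hyperfinite} if $s_K(\cG)\to0$ as $K\to\infty$.
\item A family $\cP$ of graphs or graphings is {\it hyperfinite} if
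$\sup_{\cG\in\cP}s_K(\cG)\to0$ as $K\to\infty$.
\end{itemize}
In \cite{Elek} one deletes the edges that meet a small vertex set $W$. This
gives the same notions, since those edges have measure at most $d\mu(W)$, while
the endpoints of an edge set $Z$ have measure at most $2\mu_E(Z)$. Our main
purpose is a simple proof of the following result.

\begin{theorem}\label{main}
Let the finite graphs $G_n$ converge to a graphing $\cG$. Then the family
$\{G_n\}_{n=1}^\infty$ is hyperfinite if and only if $\cG$ is hyperfinite.
Moreover, for every $K\geq1$,
\begin{equation}\label{two}
\tfrac12\limsup_{n\to\infty}s_K(G_n)\ \leq\ s_K(\cG)\ \leq\
2\liminf_{n\to\infty}s_K(G_n)\,.
\end{equation}
\end{theorem}

The first assertion is Theorem 1 of Elek \cite{Elek}. It goes back to Schramm
\cite{Schramm}, who worked with unimodular measures and used martingale
convergence followed by a random covering; a finitary version is in \cite{BSS}.
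Elek's proof combines Kaimanovich's isoperimetric criterion, Bernoulli
extensions and a joining. Lov\'asz \cite{Book,Lovasz} passes to a common
extension of two graphings and rounds a fractional partition greedily. When
$s_K=\e$, the estimates of \cite{Schramm,BSS,Lovasz} lose a factor of order
$\log(d/\e)$ where (\ref{two}) loses a factor $2$. As noted in
\cite{HLS,Lovasz}, a further proof can be based on the randomized greedy
algorithm of Hassidim, Kelner, Nguyen and Onak \cite{HKNO} (see
\cite[Section 6.3]{ASW} for a recent randomized partitioning rule). On that
route one chooses an isoperimetric threshold, estimates the accepted pieces and
the leftover vertices separately, localizes the random process, and finally
removes the randomness on the graphing.

Our proof consists of one recursion, one convexity observation and one double
count. It treats graphs and graphings alike, and so gives both directions at
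once. It needs no random labels, no extension of the graphing and no
approximation of measurable functions by local ones.

The starting point is not ours. Gupta, Lee, Li, Manurangsi and W{\l}odarczyk
\cite{GLLMW} improve a $K$-cut of a finite graph by carving out one new piece at
a time, and show that a cut that cannot be improved is within a factor $2$ of
the optimum. The count in Lemma \ref{upper} is a fractional form of this fact.
For matchings, bounded improvements were used to prove locality by Nguyen and
Onak \cite{NO} and, with Borel colourings, by Elek and Lippner \cite{EL}. What
we add is to make {\it all} improving moves at once on a fractional cut, each
with the same small weight, as in a damped Jacobi iteration. No ties have to be
broken, so the symmetries of the graph cause no difficulty.

\subsection{Weak and strong equivalence}
Two graphings are {\it weakly equivalent} if $\ds(\cG,\cH)=0$. The qualitative
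part of the next statement is due to Elek \cite{Elek} and Lov\'asz \cite{Book}.

\begin{theorem}\label{weak}
Weakly equivalent graphings satisfy $s_K(\cH)\leq2s_K(\cG)$ for all $K$. In
particular, if one of them is hyperfinite then so is the other.
\end{theorem}

Call $\cG$ and $\cH$ {\it $\delta$-close} if some measure preserving bijection
$\rho$ between their vertex spaces (modulo null sets) satisfies
$\mu_E(\rho^{-1}E(\cH)\triangle E(\cG))<\delta$. They are {\it strongly
equivalent} if they are $\delta$-close for every $\delta>0$.

\begin{theorem}[Elek \cite{Elek}]\label{strong}
For hyperfinite graphings on atomless spaces, weak equivalence implies strong
equivalence.
\end{theorem}

Some condition on atoms is needed, as a single edge is weakly equivalent to two
disjoint edges.

\subsection{Equipartitions and the Newman--Sohler theorem}
For a $K$-cut $Z$ and a connected graph $S$, let $c_S(Z)$ be the measure of the
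union of the components of $\cG\setminus Z$ isomorphic to $S$. Then
$c(Z)=(c_S(Z))_{|V(S)|\leq K}$ is a probability vector. We write $\|\cdot\|$ for
the $\ell^1$-norm.

\begin{theorem}[Elek's Equipartition Theorem \cite{Elek}]\label{equi}
Given a hyperfinite family $\cP$ of finite graphs and $\e>0$, there is a $K$
such that for each $\delta>0$ the following holds with some $f>0$. Whenever
$G\in\cP$ and $H$ is a finite graph with $\ds(G,H)\leq f$, there are $K$-cuts
$Z$ of $G$ and $Z'$ of $H$, both of edge measure less than $\e$, with
$\|c(Z)-c(Z')\|<\delta$.
\end{theorem}

In \cite{Elek} the size of a cut is compared with the number of edges. This
only rescales $\e$ if the average degrees in $\cP$ are bounded away from zero.
In general one must compare with the number of vertices, as expanders padded
with many isolated vertices show.

\begin{theorem}[Newman and Sohler \cite{NS}]\label{newman}
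Given a hyperfinite family $\cP$ of finite graphs and $\delta>0$, there is an
$f>0$ such that each $G\in\cP$ is $\delta$-close to every graph $H$ with
$|V(H)|=|V(G)|$ and $\ds(G,H)\leq f$.
\end{theorem}

Theorems \ref{main} and \ref{weak} are proved in full in Sections \ref{method}
and \ref{proofs}. The last two sections are needed only for Theorems
\ref{strong}--\ref{newman}.

\section{The Averaging Method}\label{method}

\subsection{Tiles}
We use two standard facts.
\begin{itemize}
\item {\it Borel colouring} \cite[Proposition 4.6]{KST}. A Borel graph with all
degrees less than $N$ has a proper Borel vertex colouring with $N$ colours.
\item {\it Mass transport} \cite[Chapter 18]{Book}. In a graphing, if $m(x,y)$
is a bounded Borel function supported on pairs at bounded distance, then
$\int\sum_y m(x,y)\,d\mu(x)=\int\sum_x m(x,y)\,d\mu(y)$.
\end{itemize}
For finite graphs these are greedy colouring and an exchange of two sums.

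Fix $K\geq1$. A {\it tile} is a nonempty set $F$ of at most $K$ vertices that
induces a connected subgraph. Let $E_F$ be the set of edges with at least one
end in $F$, and $\partial F$ the set of edges with exactly one end in $F$.
Choose $N=N(d,K)$ so that, in any graph of degree bound $d$, each tile is
within distance $K$ of fewer than $N$ other tiles.

The tiles of a graphing form a standard Borel space, on which we define a
measure $\nu$ by
$$\int\phi\,d\nu=\int_X\sum_{F\ni x}\frac{\phi(F)}{|F|}\,d\mu(x)\,.$$
In a finite graph, $\nu$ gives mass $1/|X|$ to each tile. If $h(F,e)$ is bounded,
Borel, and zero unless $e\in E_F$, then
\begin{equation}\label{count}
\int\sum_F h(F,e)\,d\mu_E(e)=\int\sum_e h(F,e)\,d\nu(F)\,.
\end{equation}
This is mass transport for $m(x,y)=\sum_{e\ni x}\sum_{F\ni y}h(F,e)/(2|F|)$.

\subsection{The Sandwich Theorem}
To {\it carve out} a tile $F$ is to cut the edges leaving $F$ and restore the
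edges inside $F$. On a function $z:E\to[0,1]$, this move replaces $z$ by
$\one_{\partial F}$ on $E_F$. The change in $z$ and the resulting gain are
$$D_Fz=\one_{\partial F}-z\one_{E_F}\,,\qquad
g_z(F)=-\sum_eD_Fz(e)=\sum_{e\in E_F}z(e)-|\partial F|\,.$$
Call $F$ {\it $z$-improving} if $g_z(F)>0$. Define
\begin{equation}\label{rec}
z_0=\one_E\,,\qquad
z_{t+1}=z_t+\frac1N\sum_{F\ z_t\text{-improving}}D_Fz_t\,,\qquad
\Phi_{K,t}(\cG)=\int z_t\,d\mu_E\,.
\end{equation}

\begin{theorem}[Sandwich Theorem]\label{sandwich}
$\Phi_{K,t}$ is a local parameter, and for every graphing $\cG$,
$$s_K(\cG)\ \leq\ \Phi_{K,t}(\cG)\ \leq\
2s_K(\cG)+\frac d2\Big(1-\frac1N\Big)^t\,.$$
\end{theorem}

Locality is visible in (\ref{rec}). The value $z_{t+1}(e)$ is computed from the
tiles meeting $e$ and from the values of $z_t$ on the edges meeting these tiles,
all of which lie in $B_{K+1}(x)$ for $x\in e$. By induction,
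$\sum_{e\ni x}z_t(e)$ depends only on the isomorphism type of $B_{t(K+1)+1}(x)$.
The two inequalities are the next two lemmas.

\begin{lemma}\label{lower}
The function $z_t$ is the average of the indicators of $N^t$ (not necessarily
distinct) $K$-cuts. Hence $0\leq z_t\leq1$ and $s_K(\cG)\leq\Phi_{K,t}(\cG)$.
\end{lemma}

\begin{proof}
This holds for $t=0$, as $E$ is a $K$-cut. Assume it for $t$. By Borel colouring,
split the $z_t$-improving tiles into Borel classes $\cF_1,\dots,\cF_N$ so that
distinct tiles of one class are at distance more than $K$. In particular, within
a class the sets $E_F$ are disjoint. The maps
$$R_iw=w+\sum_{F\in\cF_i}D_Fw$$
are affine in $w$, and $z_{t+1}=\frac1N\sum_{i=1}^NR_iz_t$. So it is enough to
check that $R_i\one_Z$ is the indicator of a $K$-cut whenever $Z$ is a $K$-cut.
It is the indicator of
$$Z'=\Big(Z\setminus\bigcup_{F\in\cF_i}E_F\Big)\cup\bigcup_{F\in\cF_i}\partial F\,,$$
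and each component of $\cG\setminus Z'$ either is a tile of $\cF_i$ or is
contained in a component of $\cG\setminus Z$.
\end{proof}

\begin{lemma}\label{upper}
$\Phi_{K,t}(\cG)-2s_K(\cG)\leq\frac d2(1-\frac1N)^t$.
\end{lemma}

\begin{proof}
Write $\Phi_t=\Phi_{K,t}(\cG)$ and $s=s_K(\cG)$. Let $Z$ be any $K$-cut, and let
$\cC$ be the set of tiles that are vertex sets of components of $\cG\setminus Z$.
Applying (\ref{count}) twice,
\begin{align*}
N(\Phi_t-\Phi_{t+1})&=\int\max(g_{z_t},0)\,d\nu\ \geq\ \int_{\cC}g_{z_t}\,d\nu\\
&=\int\sum_{F\in\cC}\big(z_t\one_{E_F}-\one_{\partial F}\big)\,d\mu_E
\ \geq\ \Phi_t-2\mu_E(Z)\,.
\end{align*}
The last step holds because $\sum_{F\in\cC}\one_{E_F}\geq1$ and
$\sum_{F\in\cC}\one_{\partial F}\leq2\cdot\one_Z$. Taking the infimum over $Z$
gives
$$\Phi_{t+1}-2s\leq\Big(1-\frac1N\Big)(\Phi_t-2s)\,.$$
Since $\Phi_0\leq d/2$, the lemma follows, and with it the Sandwich Theorem.
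\end{proof}

\section{The proof of Theorems \ref{main} and \ref{weak}}\label{proofs}
Let $G_n$ converge to $\cG$, fix $K$, and put $\theta_t=\frac d2(1-\frac1N)^t$.
By the Sandwich Theorem, $\Phi_{K,t}(G_n)\to\Phi_{K,t}(\cG)$ for each $t$, and
\begin{gather*}
\limsup_n s_K(G_n)\leq\Phi_{K,t}(\cG)\leq2s_K(\cG)+\theta_t\,,\\
s_K(\cG)\leq\Phi_{K,t}(\cG)\leq2\liminf_n s_K(G_n)+\theta_t\,.
\end{gather*}
Letting $t\to\infty$ proves (\ref{two}). Hence $\cG$ is hyperfinite if and only
if $\limsup_ns_K(G_n)\to0$ as $K\to\infty$. This is equivalent to
$\sup_ns_K(G_n)\to0$, because $s_K(G_n)$ is nonincreasing in $K$ and vanishes
for $K\geq|V(G_n)|$. Theorem \ref{main} is proved.

If $\cG$ and $\cH$ are weakly equivalent, then for all $t$,
$$s_K(\cH)\leq\Phi_{K,t}(\cH)=\Phi_{K,t}(\cG)\leq2s_K(\cG)+\theta_t\,.$$
This proves Theorem \ref{weak}. \qed

\section{Equipartitions}

\subsection{The statistics of the pieces}
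Fix $K$ and $t$, and put $M=N^t$. Let $Z_1,\dots,Z_M$ be the cuts constructed in
Lemma \ref{lower}, and set $\bar c(\cG)=\frac1M\sum_jc(Z_j)$. We show that this
vector is local, and that a single cut nearly attains it.

\begin{lemma}\label{pieces}
Each coordinate of $\bar c$ is a local parameter.
\end{lemma}

\begin{proof}
A uniformly random $Z_j$ is obtained from $E$ in $t$ steps, each carving out an
independently and uniformly chosen colour class. Let $C_u$ be the component of
a point $x$ after $u$ steps, so $C_0=\{x\}$. Condition on the first $u$ steps.
Since $C_u$ has diameter less than $K$, each class of the next step contains at
most one tile meeting $C_u$. Thus each $z_u$-improving tile $F$ meeting $C_u$ is
carved out with probability $1/N$, and these events are mutually exclusive. When
$F$ is carved out, $C_{u+1}$ is the graph induced on $F$ if $x\in F$, and the
component of $x$ in $C_u-F$ otherwise. When none of these events occurs,
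$C_{u+1}=C_u$.

These transition probabilities do not involve the colourings. By the locality
of $z_0,\dots,z_{t-1}$, they are determined by a ball around $x$ whose radius
depends only on $K$ and $t$. So the same is true of the probability that
$C_t\cong S$, and its integral over $x$ is $\bar c_S(\cG)$.
\end{proof}

Call a graphing {\it $n_0$-large} if it is atomless or is a finite graph with at
least $n_0$ vertices.

\begin{lemma}\label{mix}
For all $L\geq1$ and $\eta>0$ there is an $n_0$ such that every $n_0$-large
$\cG$ with $s_L(\cG)<\eta$ has a $K$-cut $Z$ satisfying
$$\|c(Z)-\bar c(\cG)\|\leq3K\eta\qquad\text{and}\qquad
\mu_E(Z)\leq\Phi_{K,t}(\cG)+2dK\eta\,.$$
\end{lemma}

\begin{proof}
Take an $L$-cut $Y$ with $\mu_E(Y)<\eta$. By (\ref{count}), the components of
$\cG\setminus Z_j$ that contain an edge of $Y$ cover measure at most $K\eta$.
Hence $\|c(Z_j\cup Y)-c(Z_j)\|\leq2K\eta$.

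Mark each edge $e$ by the set $\{j\mid e\in Z_j\}$, and sort the components of
$\cG\setminus Y$ by their marked isomorphism type. The number of types is bounded
in terms of $d$, $L$ and $M$. Divide the components of each type into $M$ groups
of equal measure. In the atomless case this is done by dividing the set of their
least points in a Borel linear order. In the finite case fewer than $M$
components of each type are left over. For large $n_0$ they cover measure at
most $\eta/2$, and we add them to the first group.

Let $Z$ consist of $Y$ and, for each $j$, the edges of $Z_j$ in the $j$-th
groups. This is a $K$-cut. Only the leftover components contribute to
$c(Z)-\frac1M\sum_jc(Z_j\cup Y)$, so this vector has norm at most $\eta$. The
first estimate follows. It implies the second, since every $K$-cut $Z^*$
satisfies
$$\mu_E(Z^*)=\mu_E(E)-\sum_S\frac{|E(S)|}{|V(S)|}\,c_S(Z^*)\,,$$
where the coefficients are at most $d/2$, and
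$\Phi_{K,t}(\cG)=\frac1M\sum_j\mu_E(Z_j)$.
\end{proof}

\subsection{The proof of Theorem \ref{equi}}
We treat large graphs and atomless graphings together.

\begin{proposition}\label{large}
Let $\cP$ be a hyperfinite family of graphings and $\e>0$. There is a $K$ such
that for each $\delta>0$ the following holds with some $n_0$ and $f>0$. If
$\cG\in\cP$ and $\cH$ are $n_0$-large and $\ds(\cG,\cH)\leq f$, then they have
$K$-cuts $Z$ and $Z'$ of edge measure less than $\e$ with
$\|c(Z)-c(Z')\|<\delta$.
\end{proposition}

\begin{proof}
By the Sandwich Theorem we can choose $K$, and then $t$, so that
$\Phi_{K,t}<\e/2$ on $\cP$. Given $\delta$, take $\eta>0$ with $7K\eta<\delta$
and $3dK\eta<\e/2$. In the same way choose $L$ and $u$ with $\Phi_{L,u}<\eta/2$
on $\cP$. By locality there is an $f>0$ such that $\ds(\cG,\cH)\leq f$ forces
each of $\Phi_{K,t}$, $\Phi_{L,u}$ and $\bar c$ to differ by less than $\eta/2$
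between $\cG$ and $\cH$. Then $s_L\leq\Phi_{L,u}<\eta$ for both graphings. Lemma
\ref{mix} provides $n_0$ and $K$-cuts of edge measure at most
$\e/2+\eta/2+2dK\eta<\e$, with $\|c(Z)-c(Z')\|\leq6K\eta+\eta/2<\delta$.
\end{proof}

For Theorem \ref{equi} it remains to consider the case where $G$ or $H$ has
fewer than $n_0$ vertices. Keep the constants above, so that $s_K(G)<\e/2$. For
a connected graph $Q$ with fewer than $n_0$ vertices, let $a_Q$ be the proportion
of vertices that lie in components isomorphic to $Q$. This is a local parameter,
so after decreasing $f$ we have $\sum_Q|a_Q(G)-a_Q(H)|<\eta$. In one of the two
graphs $\sum_Qa_Q=1$. In the other, the components with at least $n_0$ vertices
therefore cover measure less than $\eta$. Cut all the edges of these components.
In every copy of $Q$, in either graph, use one fixed minimum $K$-cut of $Q$. The
two resulting cuts have edge measure at most $s_K(G)+d\eta<\e$, and
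$\|c(Z)-c(Z')\|\leq2\eta<\delta$. \qed

\section{Strong equivalence}

\subsection{Matching the pieces}
The last step is the same as in \cite{Elek}; we include the argument.

\begin{lemma}\label{match}
Let $\cG$ and $\cH$ be both atomless, or both finite graphs with the same number
of vertices. Suppose they have $K$-cuts $Z$ and $Z'$ of edge measure less than
$\e$ with $\|c(Z)-c(Z')\|<\e$. Then they are $(d+2)\e$-close.
\end{lemma}

\begin{proof}
For each $S$, choose in $\cG\setminus Z$ and in $\cH\setminus Z'$ a Borel union
of components isomorphic to $S$, of measure $\min(c_S(Z),c_S(Z'))$. Let $\rho$
map the first union onto the second, preserving the measure and taking
components isomorphically to components. In the finite case this is clearly
possible. In the atomless case, identify each component with $S$ in a Borel way
and fix $v\in V(S)$. Match the two sets of copies of $v$, using that atomless
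standard measure spaces of equal finite mass are isomorphic
\cite[Theorem 17.41]{Kechris}, and extend along the components. The extension
preserves the measure by mass transport.

The two unmatched sets have the same measure $\frac12\|c(Z)-c(Z')\|$. Extend
$\rho$ by any measure preserving bijection between them. An edge of
$\rho^{-1}E(\cH)\triangle E(\cG)$ lies in $Z$, or lies in $\rho^{-1}Z'$, or has
both ends in the unmatched set. So these edges have measure less than
$2\e+d\e$.
\end{proof}

\subsection{The proof of Theorems \ref{strong} and \ref{newman}}
Given $\delta>0$, put $\e=\delta/(d+2)$. For Theorem \ref{strong}, apply
Proposition \ref{large} to $\cP=\{\cG\}$ with both tolerances equal to $\e$. For
Theorem \ref{newman}, apply Theorem \ref{equi} in the same way. In either case
Lemma \ref{match} shows that the two graphings are $\delta$-close. \qed

\end{document}
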